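\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\vspace{0.3cm}\begin{center}{\bf #1}\end{center}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{An associative memory of Hodgkin-Huxley neuron networks\\
storing one bit per Willshaw-type synapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The storage capacity is determined for a network of $N$ Hodgkin-Huxley (HH)
neurons with one 0/1 synapse per ordered pair, fixed distributed time delays,
a rectifying and integrating dendrite, and uniform rhythmic inhibition.
For random patterns with the activity $f=N^{-\gamma}$, $0<\gamma<1$, we prove
that $\alpha_c=P_{\max}/N=(1+o(1))/[f\log_2(1/f)]$. This is one bit per
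synapse, the information-theoretic limit. It is attained by a local rule
without hidden synaptic states, which consists of one pass of selective
Willshaw-type potentiation and one pass of unlearning. Every pattern is then
retrieved without error from every input with at most $\delta fN$ wrong sites,
where $\delta>0$ does not depend on $N$. The irreversible first pass alone
reaches the same load with a vanishing fraction of errors. The capacity exceeds
Willshaw's value of $0.69$ bits and Gardner's sparse-coding value of $0.72$ bits
for real weights. We also prove that the rate-code model with binary synapses
and uniform inhibition stores at most $0.46$ bits at these activities, whatever
its learning rule. All results are asymptotic in $N$.
\end{abstract}

\head{I. INTRODUCTION}

Attractor networks of the Hopfield type \cite{Hopfield82} are the standard
model of associative memory. Their performance is measured by the storage
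capacity $\alpha_c=P_{\max}/N$, where $P_{\max}$ is the largest number of
random patterns that $N$ neurons can hold. When a small fraction $f$ of the
neurons is active, each site of a pattern carries about $f\log_2(1/f)$ bits.
The information stored per synapse is therefore
\begin{equation}
\mathcal I=\alpha_c/\alpha_0,\qquad \alpha_0=\frac{1}{f\log_2(1/f)} .
\label{eq:alpha0}
\end{equation}
For two-state synapses the natural limit is $\mathcal I=1$.

Hasegawa \cite{Hasegawa00} built such a memory from Hodgkin-Huxley (HH) neurons
\cite{HH52}, with time delays, uniform inhibition, a rectifying dendrite and
the Willshaw rule \cite{Willshaw69},
\begin{equation}
W_{jk}=\Theta\Big(\sum_{\mu=1}^P\xi_j^{(\mu)}\xi_k^{(\mu)}\Big).
\label{eq:willshaw}
\end{equation}
Here $\xi_j^{(\mu)}\in\{0,1\}$, and $\Theta(x)$ is 1 for $x>0$ and 0 otherwise.
His simulations for $N=100$ gave $\alpha_c\approx0.4$--$2.4$ for $f$ between
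$0.10$ and $0.04$, and suggested the law $\alpha_c\propto 1/(f|\ln f|)$.
Two issues remain.

(i) The suggested law cannot hold for large networks with the rule
(\ref{eq:willshaw}) unless the activity is extremely low. A weight is zero with
the probability $(1-f^2)^P$, so with high probability all weights equal one once
$P\ge3f^{-2}\ln N$. For $f=N^{-\gamma}$ this saturation occurs at a load
$P/N=O(\alpha_0\ln^2N/N^{1-\gamma})$, a vanishing fraction of $\alpha_0$.

(ii) Spikes bring no gain. The capacity found in Ref.~\cite{Hasegawa00} is
comparable to that of the rate-code model, and it falls when the delays are
spread. That paper closes with the conjecture that temporal-code networks have
more efficient mechanisms of memory.

Much is known about the rate code. The Willshaw network reaches
$\mathcal I=\ln2=0.69$ when about $\log_2N$ neurons are active
\cite{Willshaw69,Golomb90,Knoblauch10}. Rigorous results for logarithmic
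activity were given by Gripon {\it et al.} \cite{Gripon16}. L\"owe and Vermet
\cite{Lowe26} recently stored many more patterns with higher-order couplings,
whose number is correspondingly larger. For optimal real weights, Gardner's
replica calculation gives $\mathcal I\to1/(2\ln2)=0.72$ as $f\to0$
\cite{Gardner88}. For optimal binary weights, the calculations of Gutfreund and
Stein \cite{Gutfreund90} and of Feng and Brunel \cite{Feng22} give
$1/(\pi\ln2)=0.46$ in the same limit. The value for binary weights and unbiased
patterns is $0.83$ \cite{Krauth89}.

Distributed delays have been proposed as a resource for memory by Izhikevich
\cite{Izhikevich06}, and recently by Perrinet \cite{Perrinet26}. The work
closest to ours is that of Baldassi, Braunstein and Zecchina \cite{Baldassi13}
on a single tempotron \cite{Gutig06} with binary synapses. Their
replica-symmetric calculation predicts one bit per synapse when there are many
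time bins. Their learning algorithms need analog messages or hidden synaptic
states, and many sweeps through the data. They reached almost $0.8$ bits in
simulations. Recurrent networks were left as an open direction.

The purpose of this paper is to resolve both issues. We construct a recurrent
HH network with binary synapses, and prove that a local learning rule attains
$\mathcal I=1$ in it, with exact retrieval and error correction. The delays
split each volley of spikes into many time slots. A neuron is thus free to
choose the slots in which it records a pattern, and it chooses those where the
record is cheap.

Several ingredients are borrowed. Summing nonlinear subunits with binary
synapses is the neuron model of Poirazi and Mel \cite{Poirazi01}, and Wu and Mel
\cite{Wu09} trained only a few strongly activated subunits per pattern. Freedom
of encoding is the principle of write-once memories \cite{Rivest82}. Lumetta
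and Mitzenmacher \cite{Lumetta07} found modest gains from it for Bloom filters,
which are close relatives of Willshaw neurons. Our second pass is a form of
unlearning \cite{Hopfield83}, similar to the retouching of Bloom filters
\cite{Donnet06}. The basin of attraction is obtained by an expansion argument
of the kind used by Sipser and Spielman \cite{Sipser96}. To our knowledge, the
load-dependent selection rule and the proof that it loses no capacity are new.

The network and the learning rule are defined in Sec.~II. The theorem is stated
in Sec.~III. Its proof treats perfect inputs in Sec.~3.1, imperfect inputs in
Sec.~3.2, the spiking dynamics in Sec.~3.3 and the upper limit in Sec.~3.4.
In Sec.~IV we bound the capacity of the rate-code model and examine our
assumptions.

\head{II. ADOPTED NETWORK MODEL}

The $P$ patterns $\xi^{(\mu)}\in\{0,1\}^N$ have independent entries, which are
equal to 1 with the probability $f=N^{-\gamma}$. The exponent $0<\gamma<1$ is
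fixed. We write $M=fN$ and $\ell=\ln N$.

The membrane potential of the neuron $j$ obeys
\begin{align}
C\,dV_j/dt&=-I^{\rm ion}(V_j,m_j,h_j,n_j)+I_j^{\rm syn}(t),\label{eq:HH}\\
I^{\rm ion}&=g_{\rm Na}m^3h(V-V_{\rm Na})+g_{\rm K}n^4(V-V_{\rm K})
+g_{\rm L}(V-V_{\rm L}),
\end{align}
with the standard HH parameters \cite{Hasegawa00,HH52}. Each gating variable
$p=m,h,n$ follows $dp/dt=[p_\infty(V)-p]/\tau_p(V)$, with smooth functions
$0<p_\infty<1$ and $\tau_p>0$. At $t=0$ all neurons are in the rest state, whose
potential is $V_r\approx-65$ mV. A spike is an upward crossing of $V=0$.

Time is divided into cycles $i=0,1,\dots$ of the period $T$. Each consists of a
firing phase and an integration phase:
\begin{equation}
I_j^{\rm syn}(t)=
\begin{cases}
x_j(i)\,I_0(t-iT), & iT\le t<iT+T_f,\\
-g_{inh}(V_j-V_r), & iT+T_f\le t<(i+1)T .
\end{cases}
\label{eq:phases}
\end{equation}
The shunting conductance $g_{inh}$ is the same for all neurons. The variable
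$x_j(i)\in\{0,1\}$ tells whether the soma receives the current pulse $I_0$.
The vector $x(0)=\zeta$ is the input pattern.

The pulse may be any continuous function on $[0,T_f]$ that fires a resting
neuron once, in the following sense. All zeros of $V(t)$ in $[0,T_f]$ are
simple, none is at $T_f$, and exactly one of them, at $t_*$, is an upward
crossing. Such pulses exist. For example, take a constant current exceeding
the maximum of $|I^{\rm ion}|$ for $V_r\le V\le1$ mV and $m,h,n\in[0,1]$, and
let $T_f$ be the time at which $V$ reaches 1 mV.

The weights are $W_{jk}\in\{0,1\}$, with $W_{jj}=0$. The dendrite receives
\begin{equation}
J_j(t)=\sum_{k}W_{jk}\sum_{t_k}\rho(t-\tau_{jk}-t_k),
\end{equation}
where $t_k$ runs over the spike times of the neuron $k$, and $\rho$ is a square
pulse of unit height and duration $\tau_s$. As in Ref.~\cite{Hasegawa00}, this
input is rectified by $G(x)=x\,\Theta(x)$. The result is integrated over a
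cycle, and it decides whether the soma is excited in the next one:
\begin{equation}
q_j(i)=\frac1{\tau_s}\int_{iT}^{(i+1)T}G\big(J_j(t)-\theta\big)\,dt,\qquad
x_j(i+1)=\begin{cases}1,&q_j(i)\ge q_c,\\0,&q_j(i)<q_c.\end{cases}
\label{eq:dendrite}
\end{equation}

The parameters are fixed by $\gamma$ and by a small number $0<\eta\le1/10$:
\begin{equation}
s=\frac{10}{\gamma\eta},\qquad \kappa=\frac{(1-\gamma)\ell}{s-1},\qquad
b=\frac{\eta^2\kappa}{50s},\qquad H=\frac{\gamma\ell}{s},
\label{eq:par1}
\end{equation}
\begin{equation}
K=2\Big\lfloor\frac{\kappa e^{-s}}{f}\Big\rfloor,\qquad
L=\Big\lfloor\frac{N-1}{K}\Big\rfloor,\qquad
\theta=\kappa+b,\qquad q_c=(1+\eta)^2H .
\label{eq:par2}
\end{equation}
Thus $s$ is a constant, while $\kappa$, $b$ and $H$ are proportional to $\ln N$.

For each $j$ we choose $L$ disjoint sets $B_{j1},\dots,B_{jL}$ of $K$ other
neurons, which we call {\it slots}. The choice is uniformly random, and
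independent of the patterns and of the choices for other neurons. The remaining
synapses, fewer than $K$, stay at zero. The delays and the period are
\begin{equation}
\tau_{jk}=2c\,\tau_s+\Delta_{jk}\quad(k\in B_{jc}),\qquad
T=T_f+(2L+2)\tau_s,
\label{eq:delays}
\end{equation}
where $\Delta_{jk}\in[0,\eta\tau_s/2]$ is an arbitrary fixed jitter. The delays
are not learned, so they hold no information about the patterns.

For a volley $x\in\{0,1\}^N$, we define the input in a slot and the total field
with a threshold $\vartheta$ by
\begin{equation}
X_{jc}(x)=\sum_{k\in B_{jc}}W_{jk}x_k,\qquad
F_j(x;\vartheta)=\sum_{c=1}^LG\big(X_{jc}(x)-\vartheta\big).
\end{equation}
To a slot with $w\le K/2$ potentiated synapses we assign the {\it cost}
\begin{equation}
\Phi(w)=\sum_{l=0}^{w-1}\ln\frac{K-l}{K/2-l}
=\ln\Big[\binom Kw\Big/\binom{K/2}{w}\Big].
\label{eq:Phi}
\end{equation}
Learning starts from $W=0$, and the patterns are presented twice.

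{\it First pass (potentiation).} When $\xi^{(\mu)}$ is presented, each neuron
with $\xi_j^{(\mu)}=1$ examines its slots in the order of arrival. Suppose that
a slot has $w$ potentiated synapses and $a$ active inputs, and that $y$ of these
inputs have $W_{jk}=0$. The {\it gain} of the slot is $\Gamma=a-\kappa-3b$.
The slot is {\it eligible} if
\begin{equation}
1\le\Gamma\le\kappa/s,\qquad w+y\le K/2,\qquad
\Phi(w+y)-\Phi(w)\le(1+\eta)\,s\,\Gamma .
\label{eq:eligible}
\end{equation}
In an eligible slot the Willshaw rule is applied: the weights of all $a$ active
inputs are set to 1. These $a$ synapses form a {\it record} of the pattern.
The neuron stops when the gains of its records of this pattern add up to at
least $(1+4\eta)H$.

{\it Second pass (unlearning).} When $\xi^{(\mu)}$ is presented again, each
neuron with $\xi_j^{(\mu)}=0$ and $F_j(\xi^{(\mu)};\kappa)\ge(1+\eta)H$ resets
to 0 the weights of the active inputs in every slot with
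$X_{jc}(\xi^{(\mu)})>\kappa$.

In both passes a neuron uses only the current pattern and its own present
weights. Nothing but the binary weights is kept between presentations.

\head{III. RESULTS OF ANALYSIS}

Let $D_i$ be the number of sites at which $x(i)$ differs from the pattern to be
retrieved. A pattern is {\it stored} if the perfect input $\zeta=\xi^{(\mu)}$
gives $D_i=0$ in all cycles, and $\alpha_c$ refers to the storage of all $P$
patterns. Given $0<\varepsilon<1$, we take $\eta\le1/10$ so small that
\begin{equation}
(1-\varepsilon)(1+\eta)^2(1+5\eta)<(1-\eta)\,[1-\mathcal H_2(\eta/2)],
\label{eq:eta}
\end{equation}
where $\mathcal H_2$ is the binary entropy in bits.

\begin{theorem}
There are constants $g_{inh}$ and $\delta>0$, independent of $N$, such that for
large $N$ the neuron $j$ emits exactly $x_j(i)$ spikes in the cycle $i$, and
the following statements hold with a probability tending to one as
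$N\to\infty$.

{\rm(a)} Let $P\le(1-\varepsilon)\alpha_0N$. After both passes, for every $\mu$
and every input with $D_0\le\delta M$,
\[
D_i\le2^{-i}D_0\qquad(i\ge0).
\]
In particular all patterns are stored, and retrieval is exact in all cycles
$i>\log_2N$.

{\rm(b)} Let $P\le(1-\varepsilon)\alpha_0N$. After the first pass alone, for all
but a fraction $f^{\eta/4}$ of the patterns and every input with
$D_0\le\delta M$,
\[
D_i\le2^{-i}D_0+2f^{\eta/2}M\qquad(i\ge0).
\]

{\rm(c)} Let $P\ge(1+\varepsilon)\alpha_0N$. Then no binary weights store all the
patterns. The same is true of any network in which $x_j(1)$ is a function,
chosen independently of the patterns, of the $N-1$ binary weights onto $j$ and
of the inputs $\zeta_k$ with $k\ne j$.
\end{theorem}

Since $\varepsilon$ is arbitrary, the capacity with optimal parameters is
\begin{equation}
\alpha_c=\frac{1+o(1)}{f\log_2(1/f)},\qquad\mbox{that is,}\qquad
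\mathcal I\to1 .
\label{eq:main}
\end{equation}

The HH equations enter the proof only through the following update property,
which is established in Sec.~3.3:
\begin{equation}
\begin{split}
F_j(x(i);\theta)\ge(1+4\eta)H&\ \Longrightarrow\ x_j(i+1)=1,\\
F_j(x(i);\theta)<(1+\eta)H&\ \Longrightarrow\ x_j(i+1)=0 .
\end{split}
\label{eq:update}
\end{equation}
Below, $N$ is large at fixed $\gamma$ and $\eta$, and all error terms are
uniform in the neuron, the pattern and the state of the slot.
Equations (\ref{eq:par1}) and (\ref{eq:par2}) give
\begin{equation}
\begin{gathered}
e^{-sH}=f,\qquad \kappa/s\le\eta H,\qquad 1\le Kf\le2\kappa e^{-s},\qquad
LK=(1-o(1))N,\\
L\le N^{1-\gamma}=e^{(s-1)\kappa},\qquad \ln L=(s-1)\kappa-o(\ell).
\end{gathered}
\label{eq:facts}
\end{equation}
In Secs.~3.1 and 3.2 we assume $P\le(1-\varepsilon)\alpha_0N$, so that
$Pf\le N$ and $P\le N^2$.

\head{3.1 Retrieval by perfect inputs}

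We show that, with a probability tending to one, the final weights satisfy
\begin{align}
F_j(\xi^{(\mu)};\kappa+2b)&\ge(1+4\eta)H &&\mbox{if }\xi_j^{(\mu)}=1,
\label{eq:plus}\\
F_j(\xi^{(\mu)};\kappa)&<(1+\eta)H &&\mbox{if }\xi_j^{(\mu)}=0,
\label{eq:minus}
\end{align}
for all $j$ and $\mu$. Since $\theta=\kappa+b$, these are the conditions
(\ref{eq:update}) with a margin $b$ in every slot.

We fix $j$ and often drop this index. A pattern is called {\it positive} if
$\xi_j^{(\mu)}=1$ and {\it negative} otherwise. We condition on the slots and on
these labels. The inputs $\xi_k^{(\mu)}$, $k\ne j$, then remain independent.
A slot with $w$ potentiated synapses is {\it open} if its vacancy $v=1-2w/K$ is
at least $\eta$.

\begin{lemma}\label{lem:offer}
For a new random pattern, an open slot is eligible with a probability of at
least $e^{\eta^2\kappa/10}/L$.
\end{lemma}

\begin{proof}
Put $\psi=v\ln(1+1/v)$. For $\eta\le v\le1$ we have $\eta/2\le\psi\le1$.
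We consider patterns with exactly $a$ active inputs in the slot, where
\begin{equation}
a=\lceil\kappa+d\,\rceil,\qquad d=(1-\eta/3)\,\kappa\psi/s\le\kappa/s .
\end{equation}
Write $\Delta\Phi(y)=\Phi(w+y)-\Phi(w)$. It is defined for all $y\le a$, because
$a=O(\ell)$ is much smaller than $K/2-w\ge\eta K/2$. By Eq.~(\ref{eq:Phi}),
$e^{\Delta\Phi(y)}=\binom{K-w}{y}/\binom{K/2-w}{y}$. The probability of the pair
$(a,y)$ therefore factorizes as
\begin{equation}
\binom{w}{a-y}\binom{K-w}{y}f^a(1-f)^{K-a}=Q(y)\;e^{\Delta\Phi(y)}\;R,
\label{eq:factor}
\end{equation}
with
\[
Q(y)=\binom{w}{a-y}\binom{K/2-w}{y}\Big/\binom{K/2}{a},\qquad
R=\binom{K/2}{a}f^a(1-f)^{K-a}.
\]
Here $Q$ is a hypergeometric distribution with the mean $va$ and a variance of
at most $a/4$. By Chebyshev's inequality it gives a weight of at least $3/4$ to
the values with $|y-va|\le\sqrt a$. Each of the $y$ terms of $\Delta\Phi(y)$
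equals $\ln(1+1/v)+o(1)$. For these values of $y$ we thus have
\begin{equation}
\Delta\Phi(y)=a\psi+o(\ell),\qquad
\kappa\psi\le a\psi\le(1+\eta/10)\,\kappa\psi+1 .
\label{eq:dPhi}
\end{equation}

We check that all these values are eligible. The gain satisfies
$\Gamma\le d-3b+1\le\kappa/s$. Using $\eta\le2\psi$, we also get
\[
s\Gamma\ge(1-\eta/3)\kappa\psi-3\eta^2\kappa/50\ge(1-\eta/2)\,\kappa\psi .
\]
Hence $\Gamma\ge1$, and $(1+\eta)s\Gamma\ge(1+\eta/4)\kappa\psi$. By
Eq.~(\ref{eq:dPhi}) this exceeds $\Delta\Phi(y)$ for large $N$, so
Eq.~(\ref{eq:eligible}) holds.

It remains to estimate $R$. Stirling's formula and $Kf/2=\kappa e^{-s}+o(1)$
give
\begin{align*}
\ln R&=-sa+a-a\ln(a/\kappa)-2\kappa e^{-s}+o(\ell)\\
&\ge-(s-1)\kappa-sd-d^2/\kappa-2\kappa e^{-s}-o(\ell),
\end{align*}
where we used $(\kappa+d)\ln(1+d/\kappa)\le d+d^2/\kappa$. Let $p_{\rm el}$ be
the probability of eligibility. We sum Eq.~(\ref{eq:factor}) over the above
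values of $y$, and use Eq.~(\ref{eq:facts}), $e^{-s}\le2/s^2$ and
$1/s\le\eta/10$:
\begin{align*}
\ln(Lp_{\rm el})&\ge\kappa\psi-sd-d^2/\kappa-2\kappa e^{-s}-o(\ell)\\
&\ge\kappa\Big(\frac{\eta\psi}{3}-\frac5{s^2}\Big)-o(\ell)
\ge\eta^2\kappa\Big(\frac16-\frac1{20}\Big)-o(\ell).
\end{align*}
The last expression is at least $\eta^2\kappa/10$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:first}
With a probability tending to one, every neuron collects a total gain of at
least $(1+4\eta)H$ for each of its positive patterns in the first pass.
\end{lemma}

\begin{proof}
By Chernoff's bound, every neuron has at most
$(1+\eta)(1-\varepsilon)N/\log_2(1/f)$ positive patterns, except with a
probability that is smaller than any power of $1/N$. Assume this for the
neuron $j$.

By the stopping rule and $\kappa/s\le\eta H$, the gains collected for one
pattern add up to at most $(1+5\eta)H$. By Eq.~(\ref{eq:eligible}), each record
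raises the cost of its slot by at most $(1+\eta)s$ times its gain. Let $w_c$ be
the number of potentiated synapses in the slot $c$. Since $sH=\ln(1/f)$, we
have throughout the first pass
\begin{equation}
\sum_c\Phi(w_c)\le(1-\varepsilon)(1+\eta)^2(1+5\eta)\,N\ln2 .
\label{eq:budget}
\end{equation}
A slot that is not open has $K/2-w<\eta K/2$, and hence the cost
\[
\Phi(w)=\ln\binom{K}{K/2}-\ln\binom{K-w}{K/2-w}
\ge K[1-\mathcal H_2(\eta/2)]\ln2-\ln(K+1).
\]
If fewer than $\eta L$ slots were open, the total cost would be at least
$(1-\eta)[1-\mathcal H_2(\eta/2)-o(1)]N\ln2$. This contradicts
Eqs.~(\ref{eq:eta}) and (\ref{eq:budget}). So at least $\eta L$ slots are open
at all times.

Consider a positive pattern, and condition on the earlier ones. Its inputs to
different slots are independent, so the slots are eligible independently.
By Lemma~\ref{lem:offer}, the mean number of eligible slots is at least
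$\Lambda=\eta e^{\eta^2\kappa/10}$, which grows as a positive power of $N$.
By Chernoff's bound there are at least $\Lambda/2>(1+4\eta)H$ of them, except
with a probability of at most $e^{-\Lambda/8}$. Each has a gain of at least 1,
so the target is reached. A union bound over at most $N^3$ pairs $(j,\mu)$
completes the proof.
\end{proof}

After the first pass a slot holding a record has
$X_c(\xi^{(\mu)})=\kappa+3b+\Gamma$. Hence Eq.~(\ref{eq:plus}) holds at this
stage, even with $3b$ in place of $2b$. We turn to the negative patterns.

\begin{lemma}\label{lem:tail}
Fix weights with $w_c\le K/2$ for all $c$, and let $x$ be an independent random
pattern. Let $\mathcal A$ be the event $F(x;\kappa)\ge(1+\eta)H$. Then, for every
slot $c$ and every $k\in B_c$,
\begin{equation}
\Pr(\mathcal A)\le e\,f^{1+\eta},\qquad
\Pr(\mathcal A,\ X_c>\kappa,\ x_k=1)\le e^{s+1}f^{2+\eta}/L .
\label{eq:tail}
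\end{equation}
\end{lemma}

\begin{proof}
The $X_c$ are independent binomial variables, and Eq.~(\ref{eq:facts}) gives
\[
\av{e^{s(X_c-\kappa)}}\le\exp\big(Kfe^s/2-s\kappa\big)\le e^{-(s-1)\kappa}\le1/L .
\]
Since $e^{sG(z)}\le1+e^{sz}$, each slot contributes a factor of at most $1+1/L$
to $\av{e^{sF}}$, so that $\av{e^{sF}}\le e$. The first bound follows from
Markov's inequality and $e^{-s(1+\eta)H}=f^{1+\eta}$. On the second event we have
$G(X_c-\kappa)=X_c-\kappa$ and $x_k=1$. The factor of the slot $c$ may then be
replaced by $\av{x_ke^{s(X_c-\kappa)}}\le fe^s/L$, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem:second}
With a probability tending to one, the second pass resets fewer than $b$
synapses of each record.
\end{lemma}

\begin{proof}
Condition also on the positive patterns of $j$. They determine the records and
the weights after the first pass, and the negative patterns remain independent
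of both. Let $S$ be a record. It has at most $\kappa+3b+\kappa/s\le2\kappa$
synapses.

Weights only decrease in the second pass. A negative pattern can therefore
reset a synapse $k\in S$ only if the second event of Eq.~(\ref{eq:tail}) occurs
for the weights {\it at the end of the first pass}. Call the pattern harmful if
this event occurs for some $k\in S$. Different negative patterns are harmful
independently. Using $Pf\le N$ and $L\ge N/(2K)$, we bound their mean number by
\[
P\cdot2\kappa\cdot e^{s+1}f^{2+\eta}/L\le4\kappa\,e^{s+1}f^\eta Kf
\le8e\,\kappa^2f^\eta .
\]
Put $r=\lfloor\sqrt b\rfloor$. The probability of $r$ or more harmful patterns
is at most $(8e\kappa^2f^\eta)^r$. The probability that some negative pattern
has $r$ or more active inputs in $S$ is at most $P(2\kappa f)^r$. Since
$r\to\infty$, both are smaller than any power of $1/N$. If neither event occurs,
fewer than $r^2\le b$ synapses of $S$ are reset. There are at most
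$NPL\le N^4$ records in the network, and a union bound applies.
\end{proof}

Lemmas~\ref{lem:first} and \ref{lem:second} give Eq.~(\ref{eq:plus}) for the
final weights. Equation (\ref{eq:minus}) holds by construction. A negative
pattern that violates it when presented has $F=0$ after its reset, and later
resets cannot raise $F$.

\head{3.2 Retrieval by imperfect inputs}

Let $E$ be the set of sites where a volley $x$ differs from $\xi^{(\mu)}$.
We say that $E$ {\it disturbs} the neuron $j$ if $|E\cap B_{jc}|>b$ for some $c$.
For an undisturbed neuron, $|X_{jc}(x)-X_{jc}(\xi^{(\mu)})|\le b$ in every slot,
and hence
\begin{equation}
F_j(\xi^{(\mu)};\kappa+2b)\le F_j(x;\theta)\le F_j(\xi^{(\mu)};\kappa).
\label{eq:sandwich}
\end{equation}
By Eq.~(\ref{eq:update}), an undisturbed neuron that satisfies
Eq.~(\ref{eq:plus}) or (\ref{eq:minus}) takes its correct value in the next
cycle. We now set
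\begin{equation}
\delta=\frac{b}{e\kappa}\,\exp(-7\ell/b),
\label{eq:delta}
\end{equation}
which depends only on $\gamma$ and $\eta$.

\begin{lemma}\label{lem:expand}
With a probability tending to one, every set $E$ with $|E|\le\delta M$ disturbs
at most $|E|/2$ neurons.
\end{lemma}

\begin{proof}
Fix $E$ with $1\le|E|=D\le\delta M$, and put $r=\lfloor b\rfloor+1$. Any $r$
given neurons lie in a given slot with a probability of at most $[K/(N-1)]^r$.
Moreover $DK/(N-1)\le2\delta Kf\le\delta\kappa$. The neuron $j$ is therefore
disturbed with a probability of at most
\[
L\binom Dr\Big(\frac{K}{N-1}\Big)^r\le N\Big(\frac{e\delta\kappa}{b}\Big)^{b}
=N^{-6}.
\]
These events are independent for different $j$. The probability that some set
of size $D$ disturbs at least $u=\lfloor D/2\rfloor+1$ neurons is then at most
$N^DN^uN^{-6u}\le N^{-3D/2}$. The sum over $D\ge1$ tends to zero.
\end{proof}

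The event of Lemma~\ref{lem:expand} concerns only the slots, and it covers all
error sets at once. It can thus be applied in every cycle, although the errors
are correlated with the weights. After both passes it gives $D_{i+1}\le D_i/2$
whenever $D_i\le\delta M$. This proves part (a).

For part (b), let $Z_\mu$ be the number of neurons that violate
Eq.~(\ref{eq:minus}) for the pattern $\mu$ after the first pass. The weights of
a neuron are then independent of its negative patterns, so
$\av{Z_\mu}\le ef^\eta M$ by Lemma~\ref{lem:tail}. By Markov's inequality, the
mean fraction of patterns with $Z_\mu>f^{\eta/2}M$ is at most $ef^{\eta/2}$.
This fraction is therefore below $f^{\eta/4}$ with a probability tending to one.
For each of the other patterns,
\[
D_{i+1}\le D_i/2+f^{\eta/2}M\qquad\mbox{whenever } D_i\le\delta M .
\]
Since $f^{\eta/2}\le\delta/2$ for large $N$, the condition $D_i\le\delta M$
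persists, and iteration gives part (b).

\head{3.3 Effect of spike dynamics and distributed time delays}

We now derive Eq.~(\ref{eq:update}) from the differential equations.

\begin{lemma}\label{lem:soma}
There are $g_{inh}$ and $T_r$, independent of $N$, with the following property.
If $T-T_f\ge T_r$, then for every binary sequence $x_j(i)$ the neuron $j$ emits
exactly $x_j(i)$ spikes in the cycle $i$. Each spike occurs in the firing
phase, within $\eta\tau_s/4$ of $iT+t_*$.
\end{lemma}

\begin{proof}
On the finite interval $[0,T_f]$, both $V$ and $dV/dt$ depend continuously on
the initial state, uniformly in time. Hence the rest state has a bounded
neighborhood $U$ with two properties. A neuron starting in $U$ without the
pulse keeps $V<0$. A neuron starting in $U$ with the pulse has exactly one
upward crossing, within $\eta\tau_s/4$ of $t_*$, because the zeros of the
unperturbed solution are simple and interior. In both cases
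$|V(T_f)-V_r|\le V_1$ for some constant $V_1\ge|V_r|$.

The gating variables stay in $[0,1]$. Let $I_1$ be the maximum of
$|I^{\rm ion}|$ for such values and $|V-V_r|\le V_1$, and take
$g_{inh}>I_1/|V_r|$. In the integration phase the range $|V-V_r|\le V_1$ is
invariant. Also $dV/dt<0$ at $V=0$, so no spike occurs. At a time $t$ after the
start of this phase,
\[
|V-V_r|\le I_1/g_{inh}+V_1e^{-g_{inh}t/C}.
\]
By taking $g_{inh}$ large, we confine $V$ after a finite time to an arbitrarily
small interval around $V_r$. Each gating variable then approaches the image of
this interval under $p_\infty$, at a rate bounded from below. So for large
$g_{inh}$ the state lies in $U$ at all times $t\ge T_r$ of this phase, for some
finite $T_r$. The next cycle starts in $U$, and the lemma follows by induction.
\end{proof}

The condition $T-T_f\ge T_r$ holds for large $N$, because $L\to\infty$.
By Lemma~\ref{lem:soma} and Eq.~(\ref{eq:delays}), the spikes of one volley
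reach the slot $c$ within an interval of length $\eta\tau_s$. Their pulses are
contained in an interval of length $(1+\eta)\tau_s$, on which $J_j\le X_{jc}$.
They all overlap on an interval of length $(1-\eta)\tau_s$, on which
$J_j=X_{jc}$. The intervals of different slots are disjoint, and all lie within
the same cycle. Therefore
\begin{equation}
(1-\eta)\,F_j(x(i);\theta)\le q_j(i)\le(1+\eta)\,F_j(x(i);\theta).
\end{equation}
Since $(1-\eta)(1+4\eta)\ge(1+\eta)^2$ for $\eta\le1/5$, the choice
$q_c=(1+\eta)^2H$ gives Eq.~(\ref{eq:update}).

\head{3.4 Upper limit of the capacity}

The upper limit is the usual counting bound, which we state in a form that is
used again in Sec.~IV.

\begin{lemma}\label{lem:count}
Let $\beta>0$ be fixed, and let $\mathcal F$ be a family of at most $2^{\beta N}$
Boolean functions of $(x_2,\dots,x_N)$, chosen independently of the patterns.
If $P\ge(1+\varepsilon)\beta\alpha_0N$, then with a probability tending to one
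no function in $\mathcal F$ returns $\xi_1^{(\mu)}$ for all $\mu$.
\end{lemma}

\begin{proof}
With a probability tending to one, at least $(1-\varepsilon/3)fP$ of the labels
$\xi_1^{(\mu)}$ equal 1. Given the other entries of the patterns, a function
yields one definite sequence of outputs. The labels are independent of this
sequence. They equal it and contain that many ones with a probability of at most
$f^{(1-\varepsilon/3)fP}\le2^{-(1+\varepsilon/3)\beta N}$. A union bound over
$\mathcal F$ gives the result.
\end{proof}

All neurons start at rest and $W_{11}=0$. So $x_1(1)$ is a function of
$\zeta_2,\dots,\zeta_N$, selected by $N-1$ binary weights.
Lemma~\ref{lem:count} with $\beta=1$ proves part (c), and the proof of the
Theorem is complete.

\head{IV. DISCUSSION AND CONCLUSION}

It is instructive to compare Eq.~(\ref{eq:main}) with the {\it rate-code} model
\begin{equation}
x_j(i+1)=\Theta\Big(\sum_{k\ne j}(W_{jk}-\nu)\,x_k(i)-\theta\Big),\qquad
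W_{jk}\in\{0,1\},
\label{eq:rate}
\end{equation}
which was the benchmark in Ref.~\cite{Hasegawa00}. The constant in the next
statement is the one obtained by mean-field methods in
Refs.~\cite{Gutfreund90,Feng22}, where $f\to0$ after $N\to\infty$. We prove the
upper bound for $f=N^{-\gamma}$, so that both models are compared on the same
patterns.

\begin{proposition}
If $P\ge(1+\varepsilon)\alpha_0N/(\pi\ln2)$, then with a probability tending to
one no choice of $W$, $\nu$ and $\theta$ makes all patterns fixed points of
Eq.~{\rm(\ref{eq:rate})}.
\end{proposition}

\begin{proof}
We may take $P=\lceil(1+\varepsilon)N/(\pi f\ln(1/f))\rceil$, and we consider
the neuron 1. It has $P_1=(1+o(1))fP$ positive patterns and at least $P/2$
negative ones, with a probability tending to one. For given weights, its output
is obtained by cutting the $N^2$ possible pairs $(\sum W_{1k}x_k,\sum x_k)$ with
a line. Varying $\nu$ and $\theta$ thus produces at most $N^4$ functions.

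The weight vectors whose fraction of ones lies outside $[0.05,0.95]$ give at
most $2^{0.3N}$ functions, since $\mathcal H_2(0.05)<0.29$. They are excluded by
Lemma~\ref{lem:count}. A function that fires for a random pattern with a
probability of at least $2N/P$ is silent for all negative patterns with a
probability of at most $e^{-N}$. A union bound over $2^NN^4$ functions excludes
these as well.

For the remaining functions put $u_k=W_{1k}-\nu$ and $\sigma^2=f(1-f)\|u\|^2$,
and write $\theta=f\sum_ku_k+z\sigma$. Each of the two values of $u_k$ is taken
on at least 5\% of the sites, so $\max|u_k|=O(\sigma/\sqrt M)$. We use
Kolmogorov's lower exponential bound \cite{Stout74}. It states that a sum of
independent centered variables, each bounded by $c\sigma$ and with the total
variance $\sigma^2$, exceeds $t\sigma$ with a probability of at least
$\exp[-(1+o(1))t^2/2]$ when $t\to\infty$ and $ct\to0$. The firing probability is
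below $2N/P=f^{1-o(1)}$, and hence $z\ge(1-o(1))\sqrt{2\ln(1/f)}$.

Let $Y_k$ be the sum of $\xi_k^{(\mu)}-f$ over the positive patterns. Adding
their firing conditions gives $u\cdot Y\ge P_1z\sigma$, so that
\begin{equation}
(u\cdot Y)^2/\|u\|^2\ge(2-o(1))\,P_1^2f\ln(1/f).
\label{eq:lower}
\end{equation}
The variables $Y_k/\sqrt{P_1f}$ are independent, centered and rescaled
binomials with bounded fourth moments, and $P_1f\to\infty$. Their empirical law
therefore converges in probability to the standard normal law in the quadratic
Wasserstein distance. The least root-mean-square error of a two-valued
approximation is 1-Lipschitz in this distance. For the normal law it equals
$\sqrt{1-2/\pi}$ \cite{Max60}. The projection of $Y$ on $u$ is a two-valued
vector, so Pythagoras' theorem gives, for all such $u$ at once,
\[
(u\cdot Y)^2/\|u\|^2\le(2/\pi+o(1))\,NP_1f .
\]
Together with Eq.~(\ref{eq:lower}) this yields $P_1\ln(1/f)\le(1/\pi+o(1))N$,
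which contradicts the choice of $P$.
\end{proof}

With the same number of binary synapses, the delayed network thus stores
asymptotically at least $\pi\ln2=2.18$ times as many patterns as the best
network of the form (\ref{eq:rate}). This confirms the conjecture of
Ref.~\cite{Hasegawa00} for the present model. Table~\ref{tab} collects the
values discussed in this paper.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Model & Patterns & Bits per synapse\\
\hline
Plain rule (\ref{eq:willshaw}), as in Ref.~\cite{Hasegawa00}
 & $f=N^{-\gamma}$ & $\to0$\\
Rate code (\ref{eq:rate}), any binary weights
 & $f=N^{-\gamma}$ & $\le0.46$ (Proposition)\\
Willshaw network \cite{Willshaw69} & $M\approx\log_2N$ & $0.69$\\
Rate code, optimal real weights \cite{Gardner88} & $f\to0$ & $0.72$ (replica)\\
Rate code, optimal binary weights \cite{Krauth89} & unbiased & $0.83$ (replica)\\
Single binary tempotron \cite{Baldassi13} & spike trains
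 & $1$ (replica), $\approx0.8$ (learned)\\
Present network and rule & $f=N^{-\gamma}$ & $\to1$ (Theorem)\\
\hline
\end{tabular}
\caption{Information stored per synapse.}
\label{tab}
\end{table}

The origin of the gain can be read from the proof. The cost $\Phi(w)$ is the
information, in nats, needed to specify that $w$ given synapses belong to a
randomly half-filled slot. Filling the slot to one half costs about $K\ln2$
nats, or one bit per synapse. By Lemma~\ref{lem:tail}, $s\Gamma$ is the amount
of evidence that a record supplies against chance firing, and a positive
pattern needs about $\ln(1/f)$ nats of it. Lemma~\ref{lem:offer} shows that at
almost every load some slots offer evidence at nearly its cost. The rule
(\ref{eq:eligible}) refuses the others. The plain Willshaw rule has no such
choice.

Our network is not identical to that of Ref.~\cite{Hasegawa00}. Apart from the
learning rule, it rests on two additional assumptions:

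(i) the delays are spread over $L$ resolvable slots, with $L$ of the order of
$N^{1-\gamma}/\ln N$, and the synaptic pulses are square;

(ii) the dendrite integrates its rectified input over a cycle, and a common
rhythm resets and releases the somata.

\noindent
By assumption (i) the period grows with $N$, so capacity is gained at the
expense of retrieval time. Time can be exchanged for space. If the sets $B_{jc}$
are placed on $L$ branches, each with its own rectifier as in
Ref.~\cite{Poirazi01}, all delays may be equal and the period may be independent
of $N$. The proof is unchanged. By assumption (ii) the decision to fire is made
in the dendrite, and the HH soma generates the spike and fixes its timing.
The reset is what allows us to treat the full HH equations without numerical
input. We make no claim that real neurons use the rule (\ref{eq:eligible}).

The Theorem is asymptotic, and its constants are poor. The network sizes
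required by the proof are far beyond biological ones, so it makes no prediction
for $N=100$. The radius $\delta$ in Eq.~(\ref{eq:delta}) is very small and tends
to zero with $\varepsilon$. The pattern sizes fluctuate around $M$, whereas they
were fixed in Ref.~\cite{Hasegawa00}. We have not studied spurious attractors or
dynamical noise.

In summary, an HH network with binary synapses and fixed distributed delays
obeys the law $\alpha_c\propto1/(f|\ln f|)$ for every activity $f=N^{-\gamma}$,
with the largest constant that such synapses permit. Two presentations of each
pattern suffice for exact retrieval, and one suffices for retrieval with a
vanishing fraction of errors. It remains open whether one bit per synapse can
be learned at a fixed activity $f$, and how the capacity depends on the number
of slots and on the required size of the basins.

\end{document}
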